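\documentclass{llncs}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\Per}{\operatorname{Per}}
\newcommand{\cC}{\mathcal{C}}

\title{Locating a Tree in a Nonbinary Phylogenetic Network in Almost Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
The tree containment problem asks whether a phylogenetic network displays a given phylogenetic tree. We solve it in deterministic almost linear time for nearly stable and for reticulation-visible networks, with no restriction on the degrees in the network or in the tree. The time is linear if the tree has bounded degree or if the reticulations have indegree two. In these cases, linearly many operations also suffice to count all embeddings of the tree, to compute its probability and to find a cheapest embedding. From indegree three on, the problem is equivalent to bipartite perfect matching and counting is \#P-complete. If two consecutive unstable vertices are allowed, the problem is NP-complete even for binary networks.
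\end{abstract}

\section{Introduction}

Hybridization, recombination and horizontal gene transfer allow a lineage to inherit from several parents. Histories shaped by these events are modeled by \emph{phylogenetic networks}, which are rooted acyclic digraphs whose leaves are the taxa under study~\cite{HRS}. An individual gene still descends along a tree inside the network. To test a proposed network against a known gene tree, one therefore asks whether the network \emph{displays} the tree. This is the \emph{tree containment problem} (TCP).

The TCP is NP-complete~\cite{Kanj,ISS}. Gambette, Gunawan, Labarre, Vialette and Zhang~\cite{GGLVZ15} solved it in quadratic time for binary \emph{nearly stable} networks. This bound was improved in~\cite{FKP} and then made linear~\cite{GGLVZ18,Weller}. For binary \emph{reticulation-visible} networks, polynomial algorithms~\cite{BS,GDZ} were likewise followed by linear ones~\cite{Gunawan,Weller}. Weller's method~\cite{Weller} applies whenever every tree vertex with a reticulation parent is stable. We call such networks \emph{component-stable}; they include both classes. For arbitrary networks, parameterized algorithms are known~\cite{IJW23,IJW26,Weller}.

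Two limitations remain. First, the linear bounds concern binary trees, and networks whose tree vertices have two children. Weller's algorithm accepts more general inputs, but its bound then depends on the degrees. For a binary tree and a network with $m$ branches and maximum indegree $d$, it is $O(md^2)$ (see the comparison in~\cite{UZ}). Ugurlu and Zhang~\cite{UZ} recently removed the factor $d^2$ when the network is tree-child and the tree is binary. Second, these algorithms look for one embedding of the tree and discard the others, whereas the probability of a gene tree in the model of Jin et al.~\cite{JNST} is a sum over all of them. We know of no earlier linear-time algorithm for this sum, even on binary nearly stable networks.

In this paper, we address both limitations. Let $N$ be a component-stable network with $m$ branches and let $T$ be a tree, both of arbitrary degrees. Our results are as follows.
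\begin{itemize}
\item[(i)] The TCP can be solved, and a cheapest embedding found, in deterministic time $m^{1+o(1)}$ (Theorem~\ref{thm:main}).
\item[(ii)] If $T$ has bounded degree, then $O(m)$ operations suffice for these tasks, and also to count the embeddings and to compute the probability of $T$. The same holds for every $T$ if $N$ is tree-child, or if $N$ is nearly stable or reticulation-visible and its reticulations have indegree two (Theorem~\ref{thm:main}).
\item[(iii)] On nearly stable networks of maximum indegree three, the TCP has a linear-time algorithm if and only if bipartite perfect matching has one, and counting is \#P-complete (Theorem~\ref{thm:matching}).
\item[(iv)] Near stability forbids two consecutive unstable vertices. If only three are forbidden, the TCP is NP-complete for binary inputs (Theorem~\ref{thm:npc}).
\end{itemize}

We build on several earlier ideas. Our decomposition refines the one into tree components due to Gunawan, DasGupta and Zhang~\cite{GDZ}, and Lemma~\ref{lem:chain} adapts their decomposition theorem (see also~\cite{GYZ}). Dynamic programming over lowest common ancestors in a component is used by Weller~\cite{Weller}. Splitting both inputs into one path per taxon parallels the lineage-taxon encoding of tree-child networks used in~\cite{UZ}. Matchings at vertices of high degree are classical in subtree isomorphism~\cite{Matula}. What we add is an exact recurrence for the sum over all embeddings, and a way to evaluate it with permanents of linear total size.

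\section{Concepts and Notions}

A \emph{network} $N$ on a set $X$ of $n$ taxa is an acyclic digraph without parallel edges, in which one vertex, the root $r_N$, has indegree zero and outdegree at least two. Every other vertex is a \emph{leaf} (indegree one, outdegree zero), a \emph{tree vertex} (indegree one, outdegree at least two) or a \emph{reticulation} (indegree at least two, outdegree one). The leaves are the taxa. Edges are called \emph{branches}, and $m$ denotes their number. A \emph{reticulation branch} is one that enters a reticulation.

A \emph{phylogenetic tree} $T$ is a network without reticulations. We write $\Delta$ for its maximum outdegree, $T_v$ for the subtree rooted at $v$, and $L(v)$ for the leaf set of $T_v$. Every vertex counts as its own ancestor.

A vertex $x$ is a \emph{stable ancestor} of $y$ if no path from the root to $y$ avoids $x$. It is \emph{stable} if it is a stable ancestor of some leaf. A network is
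\begin{itemize}
\item \emph{tree-child} if each non-leaf vertex has a child that is not a reticulation, in which case all its vertices are stable;
\item \emph{reticulation-visible} if no reticulation is unstable;
\item \emph{nearly stable} if no branch joins two unstable vertices;
\item \emph{component-stable} if every tree vertex with a reticulation parent is stable.
\end{itemize}

\begin{proposition}\label{prop:facts}
{\rm (1)} Nearly stable networks and reticulation-visible networks are component-stable.
{\rm (2)} A reticulation whose child is a reticulation is unstable.
\end{proposition}
\begin{proof}
(1) The only child of a stable reticulation is stable. Hence, if a tree vertex with a reticulation parent is unstable, so is that parent. Neither class allows this.

(2) Let the reticulation $r'$ be the child of the reticulation $r$. By acyclicity, another parent of $r'$ is not a descendant of $r$. Every root-to-leaf path through $r$ can be rerouted through that parent. \qed
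\end{proof}

An \emph{embedding} of $T$ in $N$ is a subtree of $N$ with root $r_N$ and leaf set $X$ that becomes $T$ when its vertices of outdegree one are suppressed. The network \emph{displays} $T$ if an embedding exists. Multifurcations must thus be reproduced exactly. Allowing them to be resolved gives a different problem~\cite{BW,UZ}.

Give each reticulation branch $e$ a weight $\gamma(e)$ in a commutative semiring, and put
\[
W(N,T)=\sum_{E}\ \prod_{e}\gamma(e),
\]
where $E$ ranges over the embeddings of $T$ and $e$ over the reticulation branches of $E$. We consider three versions of the problem of computing $W(N,T)$.
\begin{itemize}
\item \emph{Existence.} The semiring is $(\{0,1\},\vee,\wedge)$ and all weights are $1$. This is the TCP.
\item \emph{Cost.} The semiring is $(\mathbb{Z}\cup\{\infty\},\min,+)$ and the weights are integers of absolute value $m^{O(1)}$. Then $W(N,T)$ is the cost of a cheapest embedding.
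\item \emph{Counting.} The weights are positive rationals, with the usual operations. Unit weights give the number of embeddings. If each reticulation independently keeps one incoming branch, keeping $e$ with probability $\gamma(e)$, then $W(N,T)$ is the probability that the resulting tree is $T$.
\end{itemize}
Sums and products of weights, and the values $0$ and $1$, always refer to the semiring. In all three versions we can divide by a nonzero element. The \emph{permanent} of a matrix $(a_{ib})$ with $d$ rows is the sum of $a_{1b_1}\cdots a_{db_d}$ over all sequences of distinct columns $b_1,\dots,b_d$.

We work on a word RAM. In the first two versions all values fit in $O(1)$ words. In the counting version, an arithmetic operation is counted as one step. The stable vertices can be read off the dominator tree, which is computable in linear time~\cite{Dom}. After linear preprocessing, lowest common ancestor, range minimum and level ancestor queries take constant time~\cite{LCA,LA}.

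\section{How Many Ways to Display a Tree?}

In this section and the next, $N$ is component-stable. We first cut $N$ into trees.

Call a stable vertex a \emph{head} if it is not a reticulation. Consider a branch $(p,c)$ such that $p$ is not a reticulation and $c$ is a reticulation or a head. Follow this branch and continue until a vertex $\rho$ other than a reticulation is reached. This path is unique, and $\rho$ is a head because $N$ is component-stable. Replace $(p,c)$ by a new vertex $q$ and the branches $(p,q)$ and $(q,\rho)$. We call $q$ a \emph{port}. Its weight $w(q)$ is the product of the weights of the reticulation branches on the path. After treating all such branches, delete the reticulations and call the resulting digraph $G$.

The graph $G$ has at most $m$ ports. It is computed with its weights in $O(m)$ time by handling the reticulations from the bottom up. Paths to different heads use different reticulations, so the embeddings of $T$ in $N$ correspond bijectively to those in $G$. The weight of an embedding is now the product of the weights of its ports.

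Deleting the branches $(q,\rho)$ from $G$ leaves a forest $F$, whose trees we call \emph{pieces}. The root of a piece is a head, and its other vertices are ports or unstable tree vertices of $N$. Each taxon is a piece by itself. A port \emph{lies in} one piece and \emph{leads to} another. We order the pieces linearly so that every port leads to a piece lower than the one in which it lies. The piece of $r_N$ is then the highest. We write $F_x$ for the subtree of $F$ rooted at $x$.

Since heads are stable, an embedding uses exactly one port leading to each piece $C$ other than the highest. Let $t(C)$ be the sum of the weights of the ports leading to $C$. Dividing these weights by $t(C)$ divides $W(N,T)$ by $t(C)$. We restore these factors at the end, and assume from now on that
\begin{equation}\label{eq:norm}
\sum_{q\text{ leads to }C}w(q)=1\qquad\text{for every piece $C$ other than the highest.}
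\end{equation}
The identities below hold for all port weights satisfying~\eqref{eq:norm}, even if some of them are zero.

\begin{lemma}\label{lem:chain}
For every piece $C$ that is not a taxon, there is a lower piece $C'$ such that all ports leading to $C'$ lie in $C$.
\end{lemma}
\begin{proof}
Let $\rho$ be the head of $C$. Consider the pieces other than $C$ whose heads have $\rho$ as a stable ancestor. Some taxon is such a piece; let $C'$ be the highest one. Then $\rho$ is a stable ancestor of every port $q$ leading to $C'$. If $q$ lay in a piece $C''\neq C$, then $\rho$ would be a stable ancestor of the head of $C''$. This is impossible, as $C''$ is higher than $C'$. \qed
\end{proof}

Choose one such $C'$ as the \emph{predecessor} of $C$, which takes $O(m)$ time in all. No piece is the predecessor of two pieces. The pieces are therefore partitioned into \emph{chains} $C_0,C_1,\dots,C_k$, one for each taxon $\ell$, in which $C_0=\{\ell\}$ and $C_{j-1}$ is the predecessor of $C_j$.

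For a vertex $v$ of $T$, let $\cC(v)$ be the set of pieces on the chains of the taxa in $L(v)$. The chain containing the highest piece of $\cC(v)$ is the \emph{main chain} of $v$, and $P(v)$ is the set of ports leading to its pieces. Ports of $P(v)$ that lie in the same piece also lead to the same piece. An internal vertex $v$ shares its main chain with exactly one child, its \emph{main child} $v^-$. The others are its \emph{side children}.

A \emph{copy of $v$ at $x$} is a subtree $E$ of $G$ with root $x$ and leaf set $L(v)$ such that
\begin{itemize}
\item suppressing the vertices of outdegree one turns $E$ into $T_v$; and
\item every port of $E$ leads to a piece of $\cC(v)$.
\end{itemize}
We say that $E$ \emph{enters} the pieces to which its ports lead. They are all lower than the piece of $x$, and each is entered through one port only.

\begin{lemma}\label{lem:copy}
Let $E$ be a copy of $v$ at $x$.
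\begin{itemize}
\item[{\rm (1)}] If a port of $E$ leads to the chain of $\ell$, it is on the path of $E$ from $x$ to $\ell$.
\item[{\rm (2)}] If the piece of $x$ belongs to $\cC(v)$, it is on the main chain of $v$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\ell\in L(v)$ have the chain $C_0,\dots,C_k$, and walk up in $E$ from $\ell$ to $x$. If the walk meets $C_i$ and $x\notin C_i$, then it passes through the head of $C_i$ and through a port leading to $C_i$. For $i<k$ this port lies in $C_{i+1}$. Thus, if $x$ is not on the chain, the walk uses a port leading to each of $C_0,\dots,C_k$. If $x\in C_j$, it uses a port leading to each of $C_0,\dots,C_{j-1}$, and $E$ cannot enter $C_j,\dots,C_k$. This proves (1).

In the situation of (2), we have just seen that $E$ enters all pieces of $\cC(v)$ outside the chain containing $x$. They are all lower than the piece of $x$, so that chain is the main one. \qed
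\end{proof}

A \emph{mass function} $M$ assigns a semiring element to each vertex of $F$. Its \emph{support} is the set of vertices with a nonzero value. We write $M(A)=\sum_{y\in A}M(y)$, and $\delta_y$ for the function that is $1$ at $y$ and $0$ elsewhere. For $d\geq2$, define the mass function
\[
\Per(M_1,\dots,M_d)(x)=\sum_{b_1,\dots,b_d}\ \prod_{i=1}^d M_i(F_{b_i}),
\]
where $b_1,\dots,b_d$ are distinct children of $x$ in $F$. This is the permanent of the matrix with entries $M_i(F_b)$, which we call the \emph{matrix at $x$}. It is linear in each $M_i$.

A copy is \emph{branching} if its root does not have outdegree one in it. Let $h_v(x)$ be the total weight of the copies of $v$ at $x$, and $\mu_v(x)$ that of the branching ones. For $q\in P(v)$, let $a_v(q)$ be the sum of $\mu_v(C)$ over the pieces $C$ of the main chain of $v$ that are lower than the piece in which $q$ lies. Finally, put
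\begin{equation}\label{eq:M}
\lambda_v=\sum_{q\in P(v)}w(q)\,a_v(q)\,\delta_q,\qquad M_v=\mu_v+\lambda_v .
\end{equation}

\begin{theorem}\label{thm:rec}
For a taxon $\ell$ we have $\mu_\ell=\delta_\ell$. For a vertex $v$ with children $v_1,\dots,v_d$,
\begin{equation}\label{eq:rec}
\mu_v=\Per(M_{v_1},\dots,M_{v_d}).
\end{equation}
Moreover, $W(N,T)$ is the sum of $\mu_{r_T}(C)$ over the pieces $C$ of the main chain of $r_T$.
\end{theorem}
\begin{proof}
The claim on taxa is immediate. We next show that $h_v(x)=M_v(F_x)$ for all $v$ and $x$. Follow a copy of $v$ down from $x$ as long as the outdegree is one. Either we stop in $F_x$ at the root of a branching copy, or we pass through a port $q\in F_x$ and continue with a copy at its child $\rho_q$. In the second case $q\in P(v)$, by Lemma~\ref{lem:copy}(2). Conversely, since $G$ is acyclic, each of these copies extends uniquely to a copy at $x$ of the corresponding kind. Hence
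\[
h_v(x)=\mu_v(F_x)+\sum_{q\in P(v)\cap F_x}w(q)\,h_v(\rho_q).
\]
Let $C_0,\dots,C_k$ be the main chain of $v$, with heads $\rho_0,\dots,\rho_k$. For $j\geq1$, the ports of $P(v)$ lying in $C_j$ are exactly those leading to $C_{j-1}$. By~\eqref{eq:norm} and induction on $j$,
\[
h_v(\rho_j)=\mu_v(C_0)+\dots+\mu_v(C_j).
\]
This sum is $a_v(q)$ for every port $q$ leading to $C_j$, so $h_v(x)=M_v(F_x)$. For $v=r_T$ we have $\rho_k=r_N$, and the copies at $r_N$ are the embeddings of $T$. This gives the formula for $W(N,T)$.

It remains to prove~\eqref{eq:rec}. Removing $x$ from a branching copy of $v$ at $x$ leaves subtrees $E_1,\dots,E_d$, rooted at distinct children $b_1,\dots,b_d$ of $x$ in $F$, such that $E_i$ reduces to $T_{v_i}$. A port of $E_i$ leads to the chain of some $\ell\in L(v)$, and $\ell\in L(v_i)$ by Lemma~\ref{lem:copy}(1). So $E_i$ is a copy of $v_i$.

Conversely, take any copies $E_i$ of $v_i$ at distinct children $b_i$ of $x$. Each vertex of $E_i$ belongs to $F_{b_i}$ or to a piece of $\cC(v_i)$ lower than the piece of $x$. These regions are disjoint for different $i$. The $E_i$ therefore form, with $x$, a branching copy of $v$. The correspondence is bijective and multiplies weights, so~\eqref{eq:rec} follows from $h_{v_i}(b_i)=M_{v_i}(F_{b_i})$. \qed
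\end{proof}

The support of $\Per(M_1,\dots,M_d)$ consists of proper ancestors in $F$ of vertices in the support of $M_1$. Also, $P(v)=P(v^-)$, and a taxon has no proper ancestor in $F$. Induction along main children thus gives the following fact.
\begin{equation}\label{eq:supp}
\text{If $b$ is not a head and $M_v(F_b)\neq0$, then $F_b$ contains a port of $P(v)$.}
\end{equation}

\section{An Almost Linear-Time Algorithm for the TCP}

A direct evaluation of Theorem~\ref{thm:rec} meets two obstacles. One value may contribute to the matrices at many vertices of $F$, and one large set $P(v)$ may be shared by many vertices of $T$. Lemmas~\ref{lem:eval} and~\ref{lem:lump} deal with them in turn. In this section, ancestors and children of vertices of $F$ are taken in $F$.

Sort the vertices of $F$ by piece, and in preorder within a piece, so that each $F_x$ is an interval. The \emph{closure} of a set $A$ is obtained by adding the lowest common ancestor of any two of its vertices in the same piece. It has at most $2|A|$ elements. The \emph{skeleton} of a closed set is the forest in which the parent of a vertex is its nearest proper ancestor in the set.

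For any family of sets of total size $O(m)$, all closures and skeletons can be built in $O(m)$ time. We bucket sort all the sets together, add the lowest common ancestors of consecutive vertices, sort again, and scan each set with a stack. A mass function is stored as a \emph{list} of its values on some set containing its support.

\begin{lemma}\label{lem:eval}
Let $M_1,\dots,M_d$, with $d\geq2$, be given by lists with $s$ items in total, together with the skeleton of the closure of the listed vertices. In $O(s)$ time, the computation of $\Per(M_1,\dots,M_d)$ can be reduced to permanents of matrices with $d$ rows and at most $4s$ stored entries in total, all other entries being zero.
\end{lemma}
\begin{proof}
The value at $x$ is zero unless at least $d$ children $b$ of $x$ have an item in $F_b$. Call such a vertex $x$ \emph{wide}. It belongs to the skeleton. These children $b$ correspond bijectively to the skeleton children $y$ of $x$, and $M_i(F_b)=M_i(F_y)$. The other columns of the matrix at $x$ are zero and are omitted. As the skeleton has at most $s$ leaves, there are at most $s/(d-1)$ wide vertices.

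Call a skeleton vertex $y$ \emph{big} if $F_y$ contains at least $d$ items, and \emph{small} otherwise. Wide vertices are big. The small children of big vertices have disjoint subtrees. Their columns are obtained by scanning these subtrees, and have at most $s$ stored entries in total.

The big vertices form a forest with at most $s/d$ leaves. We compute their vectors $(M_i(F_y))_{i\leq d}$ from the bottom up. At a leaf of this forest we allocate a zero vector. At any other big vertex we reuse the vector of one big child and add those of the others. In both cases we then add the items at the vertex and below its small children. There are at most $s/d$ allocations and $s/d$ additions of vectors, so this takes $O(s)$ time.

Before treating a wide vertex, we copy the vectors of its big children into its matrix. The number of vectors copied is at most $s/(d-1)+s/d\leq 3s/d$. They account for at most $3s$ entries. \qed
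\end{proof}

Call a vertex of $T$ \emph{terminal} if it is the root or a side child. Each chain is the main chain of exactly one terminal vertex, so
\begin{equation}\label{eq:charge}
\sum_{v\text{ terminal}}|P(v)|\leq m .
\end{equation}
We shall compute $M_v$ for terminal vertices only. If such a vertex $v$ is a taxon, put $S(v)=\{v\}\cup P(v)$. If it has children $v_1,\dots,v_d$, let $S(v)$ be the closure of $P(v_1)\cup\dots\cup P(v_d)$. By~\eqref{eq:M}, \eqref{eq:rec} and~\eqref{eq:supp}, the set $S(v)$ contains the support of $M_v$. By~\eqref{eq:charge}, these sets have total size $O(m)$, because $P(v^-)=P(v)$ and the other children of $v$ are terminal.

For an internal vertex $u$ of $T$ with side children $v_2,\dots,v_d$, put
\[
\Phi_u(M)=\Per(M,M_{v_2},\dots,M_{v_d}),\qquad Z(u)=S(v_2)\cup\dots\cup S(v_d).
\]
The rows of $M_{v_2},\dots,M_{v_d}$ in the matrix at a vertex are its \emph{side rows}. For a taxon $\ell$, put $Z(\ell)=\{\ell\}$. The sets $Z(u)$ have total size $O(m)$, and~\eqref{eq:rec} reads
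\begin{equation}\label{eq:step}
\mu_u=\Phi_u(\mu_{u^-})+\Phi_u(\lambda_{u^-}).
\end{equation}
The next lemma shows that two consecutive steps of this recurrence can distinguish only a few groups of ports.

\begin{lemma}\label{lem:lump}
Let $u$ be an internal vertex of $T$ that is not terminal, and let $u^+$ be its parent. The sorted list $P(u)$ has $O(|Z(u)|+|Z(u^+)|)$ disjoint segments, each lying in one piece, with the following properties.
\begin{itemize}
\item[{\rm (1)}] If $q\in P(u)$ is in no segment, then $\Phi_u(\delta_q)=0$.
\item[{\rm (2)}] If $q$ and $q'$ are in the same segment, then $\Phi_u(\delta_q)$ and $\Phi_u(\delta_{q'})$ have the same sum on every piece and the same image under $\Phi_{u^+}$.
\end{itemize}
The segments do not depend on the weights. Their ends can be found, for all $u$ together, in $O(m)$ time.
\end{lemma}
\begin{proof}
Let $Y$ consist of the closure of $Z(u)\cup Z(u^+)$ and the heads of the pieces that meet it. Let $U$ be the set of ancestors of vertices of $Y$. A vertex of $U\setminus Y$ has exactly one child in $U$, and lies strictly between the ends of one branch of the skeleton of $Y$. Call two vertices of $U$ \emph{twins} if they are equal or lie strictly between the ends of the same skeleton branch.

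Let $t\in\{u,u^+\}$ and let $y$ be a vertex of $F$. The value $\Phi_t(\delta_y)(x)$ is zero unless $x$ is a proper ancestor of $y$. In that case it is the permanent of the side rows at $x$, without the column of the child towards $y$. In the side rows, only columns of children in $U$ can be nonzero. Hence the value is zero if $y\in U$ and $x\notin Y$. Twins have the same proper ancestors in $Y$, and descend from the same child of each of them. It follows that
\begin{equation}\label{eq:twin}
\Phi_t(\delta_y)=\Phi_t(\delta_{y'})\qquad\text{for twins $y,y'$ and $t\in\{u,u^+\}$.}
\end{equation}

Let $c(y)$ be the permanent of the side rows of $u$ at $y$, with no column removed. Distinct twins $y,y'$ satisfy $c(y)=c(y')$. Indeed, at both vertices the only column that can be nonzero is $(M_{v_i}(F_{y_0}))_{2\leq i\leq d}$, where $y_0$ is the lower end of their skeleton branch.

Now consider a port $q\notin Y$. If its piece does not meet $Y$, then $\Phi_u(\delta_q)=0$. Otherwise let $y$ be its lowest ancestor in $U$. The side rows vanish at all vertices strictly between $y$ and $q$, and at $y$ they vanish in the column of the child towards $q$. Thus
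\[
\Phi_u(\delta_q)=c(y)\,\delta_y+\Phi_u(\delta_y).
\]
Together with~\eqref{eq:twin}, this proves the conclusion of (2) for any two ports outside $Y$ whose lowest ancestors in $U$ are twins.

Cut the list $P(u)$ at both ends of the interval $F_y$ for every $y\in Y$, and at both ends of $F_b$ for every child $b\in U$ of a vertex of $Y$. There is one such $b$ per skeleton branch, so there are $O(|Y|)$ cuts. Keep the nonempty parts that lie in pieces meeting $Y$. Each of them is either a single port of $Y$, or consists of ports outside $Y$ whose lowest ancestors in $U$ are twins. These are the required segments.

The sets $Y$ have total size $O(m)$, and each $b$ is found by a level ancestor query. To locate all the cuts, bucket sort them together with the ports, by chain and by position in $F$, and scan the result. \qed
\end{proof}

For a terminal internal vertex $u$, we take the single ports of $P(u)$ as its segments. For every internal $u$, let $q_\sigma$ be the first port of the segment $\sigma$, let $w(\sigma)$ be the sum of the weights in $\sigma$, and let $Q(u)$ be the set of all the $q_\sigma$.

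The algorithm computes a substitute $\nu_u$ for each $\mu_u$. It visits $T$ in postorder and performs the following tasks at each vertex $u$.
\begin{itemize}
\item If $u$ is a taxon, set $\nu_u=\delta_u$.
\item If $u$ is internal, obtain the values $a_{u^-}(q_\sigma)$ from $\nu_{u^-}$ in place of $\mu_{u^-}$, and set
\[
\lambda'=\sum_{\sigma}w(\sigma)\,a_{u^-}(q_\sigma)\,\delta_{q_\sigma},\qquad \nu_u=\Phi_u(\nu_{u^-}+\lambda'),
\]
where $\sigma$ ranges over the segments of $u$.
\item If $u$ is terminal, compute $M_u$ by~\eqref{eq:M}, with $\nu_u$ in place of $\mu_u$.
\end{itemize}
It returns the sum of $\nu_{r_T}$ over the main chain of $r_T$.

\begin{theorem}\label{thm:alg}
The algorithm returns $W(N,T)$. It takes $O(m)$ time, plus the time needed to evaluate permanents of matrices that have at most $\Delta$ rows each and $O(m)$ stored entries in total.
\end{theorem}
\begin{proof}
We prove three statements by induction:
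\begin{itemize}
\item[(a)] $\nu_u(C)=\mu_u(C)$ for every piece $C$;
\item[(b)] $\Phi_{u^+}(\nu_u)=\Phi_{u^+}(\mu_u)$ if $u$ is not terminal;
\item[(c)] $\nu_u=\mu_u$ if $u$ is terminal.
\end{itemize}
They hold for taxa. Let $u$ be internal. By (c) for its side children, the algorithm uses the correct operator $\Phi_u$. By (a) for $u^-$, it uses the correct values $a_{u^-}(q_\sigma)$. By (b) for $u^-$,
\[
\nu_u=\Phi_u(\mu_{u^-})+\Phi_u(\lambda').
\]
Compare this with~\eqref{eq:step}. If $u$ is terminal, then $\lambda'=\lambda_{u^-}$, which gives (c) and (a). Otherwise, note that $a_{u^-}$ is constant on each segment. So $\lambda'$ arises from $\lambda_{u^-}$ by moving the mass of each segment to its first port and dropping the mass outside the segments. Lemma~\ref{lem:lump} and linearity give (a) and (b). The output is correct by (c) and Theorem~\ref{thm:rec}.

We turn to the running time. The sets $Q(u)$ have total size $O(m)$, by Lemma~\ref{lem:lump} and~\eqref{eq:charge}. For every $u$, each vertex in the support of $\nu_u$ is an ancestor of a vertex of $Z(u)$. Suppose that $u$ is internal and $\nu_u(x)\neq0$. Then one child of $x$ has a descendant in $Z(u^-)\cup Q(u)$, and another has a descendant in $Z(u)$. Hence $\nu_u$ can be listed on the closure $B(u)$ of
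\[
Z(u^-)\cup Q(u)\cup Z(u).
\]
For a taxon put $B(u)=\{u\}$. The sets $B(u)$ have total size $O(m)$.

At an internal vertex $u$ we apply Lemma~\ref{lem:eval} to lists on $B(u^-)\cup Q(u)$ and on $S(v_2),\dots,S(v_d)$. Over all $u$, these lists have $O(m)$ items. None of these sets depends on the weights. We can therefore build them all in advance, with the skeletons needed, using a constant number of bucket sorts. Values are passed from one list to another through an array indexed by the vertices of $F$.

The values $a_{u^-}(q_\sigma)$ are running sums, found in one scan of the sorted sets $B(u^-)$ and $Q(u)$. For a terminal $u$, a scan of $B(u)$ and $P(u)$ gives $M_u$ in the same way. Each $w(\sigma)$ takes constant time: it is $1$ in the existence version, a range minimum in the cost version, and a difference of prefix sums in the counting version. \qed
\end{proof}

In several important cases the permanents are easy.

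\begin{lemma}\label{lem:easy}
Suppose that $N$ is tree-child, or that $N$ is nearly stable or reticulation-visible and all its reticulations have indegree two. Then each permanent in Theorem~\ref{thm:alg} can be evaluated in time linear in the number of its stored entries.
\end{lemma}
\begin{proof}
We first claim that, for every piece, either at most two ports lead to it, or at most one of the ports leading to it has an unstable parent. This is clear for tree-child networks. In the other cases we may assume that the parent of its head in $N$ is a reticulation $r$. If no parent of $r$ is a reticulation, there are two ports. Otherwise $N$ is not reticulation-visible, by Proposition~\ref{prop:facts}(2), so it is nearly stable. At most one port then comes from a branch entering $r$. Every other port comes from a branch entering an unstable reticulation, and so has a stable parent. This proves the claim.

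Consider a matrix used at a vertex $u$ with children $v_1=u^-,v_2,\dots,v_d$. If the entry in row $i$ and column $b$ is nonzero, then $F_b$ contains a port of $P(v_i)$. For side rows this is~\eqref{eq:supp}, and the induction proving~\eqref{eq:supp} applies equally to $\nu_{u^-}+\lambda'$.

The sets $P(v_i)$ are disjoint. So if $b$ is a port, its column is nonzero in at most one row. For each row, we replace the port columns that are nonzero in it by their sum. This preserves the permanent. If $b$ is not a port, then all ports in $F_b$ have unstable parents. Since the ports of $P(v_i)$ in one piece all lead to the same piece, the claim shows that each row now has at most two nonzero entries.

If some row is zero, so is the permanent. Otherwise form a multigraph whose vertices are the columns, in which each row is an edge or a loop joining its nonzero columns. A nonzero term of the permanent assigns each edge to one of its ends, injectively. The permanent is a product over the connected components, and there are three cases.
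\begin{enumerate}
\item A component with more edges than vertices has no assignment.
\item A component with one cycle has two assignments, or one if the cycle is a loop. The cycle uses all its own vertices, and every other edge takes the end farther from the cycle.
\item A tree has one assignment for each choice of the unused vertex. Moving that vertex along an edge changes one factor, so one traversal yields all the terms.
\end{enumerate}
Each case takes linear time. \qed
\end{proof}

For the general case we use three published algorithms. A maximum matching in a bipartite graph with $e$ edges, no isolated vertices and $d$ vertices on one side can be found in $O(e\sqrt d)$ time~\cite{HK}. A minimum-cost flow with $e$ edges, unit capacities and integer costs of absolute value at most $K\geq2$ can be found deterministically in $e^{1+o(1)}\log K$ time~\cite{Flow}. The permanent of a nonnegative square matrix has a fully polynomial randomized approximation scheme (FPRAS)~\cite{JSV}.

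\begin{theorem}\label{thm:main}
Let $N$ be a component-stable network with $m$ branches, and let $T$ be a tree on the same taxa with maximum outdegree $\Delta$.
\begin{itemize}
\item[{\rm (i)}] The TCP and its cost version can be solved deterministically in $m^{1+o(1)}$ time. The TCP can also be solved in $O(m\sqrt\Delta)$ time.
\item[{\rm (ii)}] All three versions can be solved in $O(2^\Delta m)$ time.
\item[{\rm (iii)}] All three versions can be solved in $O(m)$ time if $N$ is tree-child, or if $N$ is nearly stable or reticulation-visible and its reticulations have indegree two.
\item[{\rm (iv)}] The counting version has an FPRAS.
\end{itemize}
If $N$ displays $T$, the algorithms for the existence and cost versions also return an embedding, respectively a cheapest one, within the same bounds.
\end{theorem}
\begin{proof}
We evaluate the permanents of Theorem~\ref{thm:alg}.

(i) In the existence version, a permanent asks for a matching that covers the rows. In the cost version it asks for a cheapest such matching, which is a minimum-cost flow problem with costs of absolute value $m^{O(1)}$. The instances have $O(m)$ edges in total, so the bounds follow from~\cite{Flow,HK}.

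(ii) Process the columns one at a time. For each set of rows, keep the permanent of the submatrix formed by these rows and the columns seen so far. This takes $O(2^\Delta)$ operations per stored entry.

(iii) Apply Lemma~\ref{lem:easy}.

(iv) Adding $k$ rows of ones to make a matrix square multiplies its permanent by $k!$. By~\cite{JSV}, we can therefore estimate each permanent, with polynomially many bits, within a factor $\exp(\pm\varepsilon/n)$, and make all estimates succeed with probability at least $3/4$. The sums $w(\sigma)$ are computed exactly. Estimates are only added and multiplied, and each term of a permanent at $u$ has one factor from each child of $u$. By induction, the values at $u$ are correct within a factor $\exp(\pm\varepsilon n_u/n)$, where $n_u<n$ is the number of internal vertices of $T_u$.

To recover an embedding, trace the computation back from its output, following an optimal term in each sum and permanent. One permanent is visited for each internal vertex of $T$, so this takes $O(m)$ time. It yields a product of port weights equal to $W(N,T)$.

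This product has at most one port leading to each piece. Indeed, by induction, the ports traced from $\nu_u(x)$ lead to distinct pieces of $\cC(u)$ lower than the piece of $x$. The induction step holds because different children have disjoint sets $\cC(v_i)$, and because the ports traced from $a_v(q)$ lead to pieces lower than the one to which $q$ leads.

For each remaining piece other than the highest, choose a port leading to it whose weight is the semiring element $1$. One exists by~\eqref{eq:norm}. Now give the Boolean weight $1$ to the traced and chosen ports, and $0$ to all others. These weights satisfy~\eqref{eq:norm}. The sums, products and permanents that the algorithm forms do not depend on the weights, and the traced term evaluates to $1$. By the correctness proof of Theorem~\ref{thm:alg}, some embedding uses only these ports. It must use all of them, so it has weight $W(N,T)$, and we obtain it by walking up from the taxa. \qed
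\end{proof}

A binary nearly stable network has $O(n)$ branches~\cite{GGLVZ15}. For these networks, all three versions therefore take $O(n)$ time.

\section{Can We Do Better?}

We first show that matchings and permanents cannot be avoided once indegree three is allowed.

\begin{theorem}\label{thm:matching}
Let $\mathcal N_3$ be the class of networks that are both nearly stable and reticulation-visible and have maximum indegree at most three. If one of the following problems has a linear-time algorithm, then all three do:
\begin{itemize}
\item[{\rm (1)}] deciding whether a bipartite graph has a perfect matching;
\item[{\rm (2)}] the TCP for component-stable networks;
\item[{\rm (3)}] the TCP for networks in $\mathcal N_3$.
\end{itemize}
Moreover, counting the embeddings of a tree in a network of $\mathcal N_3$ is \#P-complete.
\end{theorem}
\begin{proof}
Suppose that (1) takes linear time. To decide whether the rows of a bipartite graph can be matched into its columns, take two copies of the graph and join each column to its copy. The new graph is bipartite, and it has a perfect matching exactly when the rows can be matched. So (2) takes linear time by Theorem~\ref{thm:alg}. Problem (3) is a special case of (2).

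It remains to reduce (1) to (3). Let $H$ be a bipartite graph with sides $A$ and $B$ of equal size. Repeatedly delete a vertex of degree one together with its neighbor. If an isolated vertex appears or the graph becomes empty, we know the number of perfect matchings. So assume that all degrees are at least two.

Replace each $a\in A$ with neighbors $b_1,\dots,b_k$, where $k>3$, by a path $a_1,c_1,a_2,\dots,c_{k-1},a_k$ and the edges $a_ib_i$. Put the $a_i$ in $A$ and the $c_i$ in $B$. A perfect matching must match the $c_i$ to all but one of the $a_i$, and this can be done in exactly one way for each choice of the omitted vertex. The number of perfect matchings is thus unchanged, and all degrees in $A$ are now two or three.

Construct $N$ as follows. The children of the root are a leaf $z$ and a tree vertex $u_b$ for each $b\in B$. Each $a\in A$ is a leaf whose parent is a reticulation $r_a$, and $(u_b,r_a)$ is a branch for each edge $ab$. Only the vertices $u_b$ can be unstable, so $N\in\mathcal N_3$. Let $T$ be the star on $A\cup\{z\}$. Because of $z$, the center of any embedding is $r_N$. Hence the embeddings correspond to the ways of choosing distinct parents for the $r_a$, that is, to the perfect matchings of $H$.

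The reduction takes linear time and preserves the number of solutions. The last claim follows because counting bipartite perfect matchings is \#P-complete~\cite{Valiant}. \qed
\end{proof}

Next we show that near stability cannot be relaxed by one more vertex.

\begin{theorem}\label{thm:npc}
The TCP is NP-complete for binary trees and binary networks in which no directed path has three consecutive unstable vertices.
\end{theorem}
\begin{proof}
An embedding is a certificate, so the problem is in NP. We reduce from 3-SAT with exactly three literals per clause. Take any binary tree with one leaf, called an \emph{anchor}, for each variable and each clause. For every occurrence $o$ of a literal, introduce a taxon $y_o$ belonging to its variable and a taxon $c_o$ belonging to its clause. Order the taxa of a variable with the positive occurrences first, and the taxa of a clause arbitrarily. The tree $T$ is obtained by attaching these taxa to the branch above their anchor, in this order from bottom to top.

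To build $N$, start from the same tree on the anchors. Subdivide the branch above each anchor by vertices called \emph{sites}, numbered from bottom to top. A variable with $k$ occurrences has $2k$ sites, and a clause has seven. Each new taxon owns one \emph{linked} site and one or two \emph{private} sites above its anchor:
\begin{center}
\begin{tabular}{l@{\qquad}c@{\qquad}c}
\hline
Taxon & Linked site & Private sites\\
\hline
$i$-th of a variable, positive & $i$ & $k+i$\\
$i$-th of a variable, negative & $k+i$ & $i$\\
first of a clause & $1$ & $3$\\
second of a clause & $4$ & $2,\ 6$\\
third of a clause & $7$ & $5$\\
\hline
\end{tabular}
\end{center}
Give each new taxon a reticulation as its parent. For each $o$, add a tree vertex $f_o$ whose children are the parents of $y_o$ and $c_o$. The parent of $f_o$ is a new reticulation $g_o$, whose parents are the linked sites of $y_o$ and $c_o$. The second parent of the reticulation above a taxon is its private site. If the taxon has two private sites, that parent is instead an extra reticulation whose parents are these two sites.

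The network is binary. Only the $f_o$, the $g_o$ and the extra reticulations can be unstable, and the only branches among them are the $(g_o,f_o)$. So no path has three consecutive unstable vertices.

In an embedding of $T$, each new taxon is attached above its own anchor, and hence at a site that it owns. Since $g_o$ keeps only one parent, $y_o$ and $c_o$ cannot both use their linked sites. It follows that $N$ displays $T$ if and only if each new taxon can choose one of its sites so that
\begin{itemize}
\item[(a)] the sites chosen above each anchor increase in the order of the taxa; and
\item[(b)] for no $o$ do both $y_o$ and $c_o$ choose their linked sites.
\end{itemize}

Suppose that such a choice exists. In every clause some $c_o$ uses its linked site, since neither $(3,2,5)$ nor $(3,6,5)$ is increasing. By (b), $y_o$ uses its private site. A positive and a negative occurrence of a variable cannot both use private sites, as the earlier taxon would be attached above the later one. We can therefore make true every literal with an occurrence $o$ for which $y_o$ uses its private site. This satisfies the formula.

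Conversely, take a satisfying assignment. The taxa of a true variable choose the sites $k+1,\dots,2k$, and those of a false variable choose $1,\dots,k$. Then $y_o$ uses its private site whenever $o$ is true. In each clause select a true literal. Its three taxa choose $(1,2,5)$, $(3,4,5)$ or $(3,6,7)$, according to whether the selected literal is the first, second or third. Both (a) and (b) hold. \qed
\end{proof}

\section{Conclusion}

We have shown that the TCP for nearly stable and reticulation-visible networks can be solved in almost linear time without any assumption on degrees. The same algorithm sums over all embeddings. For binary trees, or for reticulations of indegree two, the probability of a gene tree thus takes only linearly many arithmetic operations.

We have not obtained a strictly linear bound when both the indegrees of the network and the outdegrees of the tree are unrestricted. By Theorem~\ref{thm:matching}, such a bound is equivalent to deciding bipartite perfect matching in linear time.

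\end{document}
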